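# Complete existence diagrams for dark solitons and breathers of the N-component Manakov equations in the defocusing regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when, and in what number, oscillating dark solitons exist on an arbitrary plane-wave background of the defocusing Manakov equations with any number $N$ of components. On the plane of complex modulation wavenumbers, the existence diagram consists of $N-1$ explicit arches. The number of nonsingular fundamental solutions at a point equals the number of arches above it. The known diagrams for $N=2$ and $N=3$ are sections along one line of this plane, and we obtain their boundaries in closed form. For superpositions of any order, we give a necessary and sufficient condition for regularity and count the singularities when it fails. Degenerate solutions of order $M$ coincide with solutions of order $N-M$.

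## I. INTRODUCTION

Localised waves that pulsate on a continuous background are a familiar feature of the focusing nonlinear Schrödinger equation. In the defocusing regime they appear when several wave components are coupled, as in the Manakov equations for optical fibres and mixtures of Bose–Einstein condensates.

Formulas for such waves have long been available. Dubrovin *et al.* [1] constructed multisoliton solutions on plane waves, with regularity secured by the definiteness of a Hermitian matrix. Darboux transformations give oscillating two-component solutions [2,3] and plain dark solitons for any $N$ [4]. Defocusing rogue waves are tied to baseband modulation instability [5], which has at most $N-1$ branches [6]. Akhmediev breathers of $N$-component systems are studied in Refs. [7,8].

In the defocusing regime, however, these formulas are often singular. Che, Liu and Akhmediev [9] found existence diagrams of oscillating dark solitons for $N=2$ and $N=3$, and built second-order solutions from them. Their diagrams assume equal amplitudes, equally spaced wavenumbers and a purely imaginary modulation wavenumber. They rest on eigenvalues written in radicals, and the boundary is explicit only for $N=2$. Later work on super-regular breathers [10] and beating solitons [11] also concerns two or three components. To our knowledge, no count of the nonsingular solutions is known for general $N$.

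Here we obtain this count for all $N$, all plane-wave backgrounds and all non-real modulation wavenumbers. We also settle the regularity of superpositions of any order.

Section II introduces the solutions, and Section III gives the existence diagram. Section IV specialises it to two and three components. Higher-order solutions are treated in Section V, and Section VI concludes. The theorems are proved in the Appendices.

## II. FUNDAMENTAL SOLUTIONS AND THEIR EIGENVALUES

### A. Solutions in general form

For the column vector $\psi=(\psi^{(1)},\dots,\psi^{(N)})^T$, the equations and the background are

$$i\psi_t+\tfrac12\psi_{xx}-|\psi|^2\psi=0,\tag{1}$$

$$\psi_0^{(j)}=a_je^{i\beta_jx-i(\beta_j^2/2+A)t},\qquad A=\sum_j a_j^2>0 .\tag{2}$$

Components with equal $\beta_j$ can be mixed by a constant unitary matrix so that one of them carries all their amplitude. We may therefore take $n$ *filled* components, with $a_j>0$ and $\beta_1>\dots>\beta_n$, and $N-n$ *empty* components, with $a_j=0$. Sums over $j$ below run from $1$ to $n$.

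The Lax pair for $y=(R,S)$, with scalar $R$ and $S\in\mathbb C^N$, is

$$\begin{aligned}R_x&=i\lambda R-i\psi^\dagger S, & S_x&=i\psi R,\\ R_t&=-\tfrac i2R_{xx}+i|\psi|^2R,\quad & S_t&=\tfrac12(\psi R_x-\psi_xR).\end{aligned}\tag{3}$$

On the background (2), it is solved by constant vectors in the empty components and by exponentials $\Phi(\chi)$ with

$$R=e^{i\chi x+i(\chi^2/2+A)t},\qquad S^{(j)}=\frac{\psi_0^{(j)}R}{\chi+\beta_j}.$$

The eigenvalue $\chi$ is any of the $n+1$ roots of

$$f(\chi)\equiv\chi+\sum_j\frac{a_j^2}{\chi+\beta_j}=\lambda .\tag{4}$$

Take solutions $y_l=(R_l,S_l)$ at non-real $\lambda_l$, $l=1,\dots,M$. Collect them in a row $R$ and an $N\times M$ matrix $S$. The standard $M$-fold Darboux transformation [4,7] states that

$$\psi=\psi_0+iSG^{-1}R^\dagger,\qquad G_{kl}=\frac{R_k^*R_l-S_k^\dagger S_l}{i(\lambda_l-\lambda_k^*)}\tag{5}$$

solves Eq. (1) wherever $\det G\neq0$. Equations (3) give $G_x=R^\dagger R$, so $\partial_x\ln\det G=RG^{-1}R^\dagger$. One more differentiation gives

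$$|\psi|^2=A-\partial_x^2\ln\det G .\tag{6}$$

Thus every isolated zero of $\det G$ in $x$ is a true singularity.

A *fundamental solution* has $M=1$ and $y=\Phi(\chi_1)+c\,\Phi(\chi_2)$ with $c\ne0$, where

$$\chi_1=\chi,\qquad \chi_2=\tilde\chi=\chi+\kappa,\qquad\kappa=\omega+i\alpha,\quad\alpha>0 .$$

Let $E_1,E_2$ be the $R$-components of the two terms. Then $\psi^{(j)}=\psi_0^{(j)}\tau_j/\tau$, with

$$\tau=\sum_{p,q=1}^2\frac{E_pE_q^*}{i(\chi_p-\chi_q^*)},\qquad
\tau_j=\sum_{p,q=1}^2\frac{\chi_q^*+\beta_j}{\chi_p+\beta_j}\,\frac{E_pE_q^*}{i(\chi_p-\chi_q^*)} .\tag{7}$$

The ratio $\tau_j/\tau$ depends on $x$ and $t$ only through $E_2/E_1=c\,e^{i\kappa[x+(\chi+\kappa/2)t]}$. Hence $\alpha$ is the inverse width and $\omega$ is the wavenumber of the internal modulation. The dark solitons of Ref. [9] have $\omega=0$.

Both eigenvalues must belong to the same $\lambda$, which means

$$\sum_j\frac{a_j^2}{(\tilde\chi+\beta_j)(\tilde\chi-\kappa+\beta_j)}=1 .\tag{8}$$

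### B. Admissible eigenvalues

Conjugating both eigenvalues in (7), with a suitable change of $c$, only multiplies each component by a constant phase. For $\omega=0$ this symmetry is noted in Ref. [9]. We may thus assume $\operatorname{Im}\lambda>0$.

Equation (4) then has one root $\chi_+$ in the upper half-plane and $n$ roots in the lower one (Appendix A). If $\tilde\chi=\chi_+$, then $\tau$ has opposite signs as $x\to\pm\infty$, and the solution is singular. Otherwise $\tau=\int_{-\infty}^x|E_1+E_2|^2dx>0$.

Conversely, two different roots in the lower half-plane force $\operatorname{Im}\lambda>0$. So the nonsingular fundamental solutions correspond to the roots of (8) with $\operatorname{Im}\tilde\chi<0$. We denote their number, with multiplicity, by $\nu(\kappa)$. Different roots give different complex frequencies $\kappa(\chi+\kappa/2)$. Multiple roots occur for at most finitely many $\kappa$.

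## III. EXISTENCE DIAGRAM FOR N COMPONENTS

### A. The arches

Define

$$s(\chi)=\sum_j\frac{a_j^2}{|\chi+\beta_j|^2},\qquad U=\{u\in\mathbb R:\ s(u)>1\},$$

where the poles $-\beta_j$ are included in $U$. For $u\in U$, let $h(u)>0$ solve

$$\sum_j\frac{a_j^2}{(u+\beta_j)^2+h^2}=1 .\tag{9}$$

Put $h=0$ outside $U$. Equation (9) is the known relation between the velocity $-u$ and the inverse width $h$ of a plain dark soliton [4].

The number $L(u)=f(u\pm ih(u))$ is real. For $u\in U$, the equation $f(w)=L(u)$ has exactly one root $w_r(u)$ in each interval $I_r=(-\beta_r,-\beta_{r+1})$, $r=1,\dots,n-1$. We define the $r$th *arch* by

$$C_r:\qquad \omega=w_r(u)-u,\qquad\alpha=h(u),\qquad u\in U .\tag{10}$$

**Theorem 1.** *Each $C_r$ is the graph of a function $\alpha=H_r(\omega)$ on a bounded open set. Put $H_r=0$ elsewhere. Then, for all real $\omega$ and all $\alpha>0$,*

$$\nu(\omega+i\alpha)=\#\{r:\ \alpha<H_r(\omega)\}.\tag{11}$$

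*When $\kappa$ approaches the point of $C_r$ with parameter $u$ from below, one of the solutions, suitably positioned, becomes the plain dark soliton with velocity $-u$ and inverse width $h(u)$.*

Several properties can be read off directly.

- All arches have the same height, $\max h\le\sqrt A$. Each has as many pieces as $U$.
- If $n\geq2$, oscillating solutions exist however far apart the wavenumbers are. The finite range of relative wavenumbers found in Ref. [9] is a property of the line $\omega=0$.
- For real $\kappa$, Eq. (8) is the dispersion relation of modulation instability [6,7]. Its roots in the lower half-plane persist for small $\alpha$. So the number of unstable modes at $\omega\neq0$ is at most the number of arches above $\omega$.

Each empty component adds the dark–bright solitons $y=\Phi(\chi)+c\,e_j$, where $e_j$ is the unit vector of that component. They become beating solitons when the unitary mixing is undone [2]. For them,

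$$G=-\frac{|E_1|^2}{2\operatorname{Im}\chi}+\frac{|c|^2}{2\operatorname{Im}\lambda}.$$

For $\operatorname{Im}\lambda>0$, they are nonsingular exactly when $0<-\operatorname{Im}\chi<h(\operatorname{Re}\chi)$. With the label $\kappa=-\beta_j-\chi$, this is the region under one more arch (10), with $w_r$ replaced by $-\beta_j$. Every background therefore has $N-1$ arches in total.

### B. Solitons with $\omega=0$

By Theorem 1, the number of solitons of the type studied in Ref. [9] is the number of thresholds $\alpha_r=H_r(0)$ that exceed $\alpha$.

**Theorem 2.** *The threshold $\alpha_r$ is positive if and only if $s>1$ throughout $I_r$. It is then given by the unique solution with $u\in I_r$, $\alpha>0$ of*

$$\sum_j\frac{a_j^2}{(u+\beta_j)^2+\alpha^2}=1,\qquad
\sum_j\frac{a_j^2}{(u+\beta_j)\,[(u+\beta_j)^2+\alpha^2]}=0 .\tag{12}$$

*The number of positive thresholds equals the number of baseband unstable modes, that is, of conjugate pairs of non-real zeros of $f'$.*

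As an example, take $N$ equal amplitudes $a$ and wavenumbers with constant spacing $b>0$. The two nearest poles give $s\ge8a^2/b^2$ on each $I_r$. At the midpoint of $I_r$,

$$s<\frac{a^2}{b^2}\sum_{k\in\mathbb Z}\left(k+\tfrac12\right)^{-2}=\frac{\pi^2a^2}{b^2}.$$

Hence, for every $N$, all $N-1$ thresholds are positive when $b<2\sqrt2\,a$, and none is positive when $b\ge\pi a$. In particular, the maximal count $N-1$ is attained.

### C. Patterns of the components

The diagrams of Ref. [9] also distinguish the shapes of individual components. For $\omega=0$, write

$$\chi=u-i(m+\tfrac\alpha2),\quad\tilde\chi=u-i(m-\tfrac\alpha2),\quad g^2=m^2-\tfrac{\alpha^2}4,\quad d_j=u+\beta_j ,$$

with $g>0$. After a shift of the origin, put $\Gamma=\alpha(x+ut)$ and $\Omega=-\alpha mt$. Equation (7) gives

$$|\psi^{(j)}|=\frac{a_j}{|\chi+\beta_j||\tilde\chi+\beta_j|}\left|Z_j+\frac{2g(g+m)(\cosh\Gamma-\cos\Omega)+i\alpha(d_j\sinh\Gamma+g\sin\Omega)}{\cosh\Gamma-(g/m)\cos\Omega}\right|,$$

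where $Z_j=d_j^2-g(g+2m)$.

The centre $\Gamma=\Omega=0$ is a stationary point of $|\psi^{(j)}|^2$. The quadratic part there is a positive multiple of

$$gZ_j(\Gamma^2+\Omega^2)+2m(d_j\Gamma+g\Omega)^2 .$$

Its eigenvalues are $gZ_j$ and $(g+2m)d_j^2-g^3$, which gives three cases.

| Condition | Centre of each period |
|---|---|
| $d_j^2>g(g+2m)$ | minimum (dark pattern) |
| $g^3/(g+2m)<d_j^2<g(g+2m)$ | saddle (four-petal pattern) |
| $d_j^2<g^3/(g+2m)$ | maximum (bright pattern) |

As $\alpha\to0$, the boundaries tend to the values $d_j^2/m^2=3$ and $1/3$ known for rogue waves [12].

## IV. TWO- AND THREE-COMPONENT SYSTEMS

### A. Two components

The minimum of $s$ on $I_1$ is $(a_1^{2/3}+a_2^{2/3})^3/(\beta_1-\beta_2)^2$. Solitons with $\omega=0$ therefore exist, for small $\alpha$, exactly when

$$(\beta_1-\beta_2)^{2/3}<a_1^{2/3}+a_2^{2/3}.$$

For $a_j=a$ and $\beta_{1,2}=\pm\beta$, Eq. (4) reads

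$$\chi^3-\lambda\chi^2+(2a^2-\beta^2)\chi+\lambda\beta^2=0.$$

Let its roots be $w$ and $u\pm ih$, and put $\eta=u^2+h^2+\beta^2$. Vieta's formulas give $w\eta=-2u\beta^2$ and $2uw=2a^2-\eta$. The whole arch is thus

$$\omega^2=\frac{(\eta-2a^2)(\eta+2\beta^2)^2}{4\beta^2\eta},\qquad
\alpha^2=\eta-\beta^2-\frac{\eta(\eta-2a^2)}{4\beta^2},\tag{13}$$

where $\eta\ge2a^2$ and $\alpha^2>0$. The single value $\eta=2a^2$ reproduces the boundary $\alpha^2+\beta^2=2a^2$ of Ref. [9]. For $\beta^2>2a^2$, the arch splits into two pieces, one on each side of $\omega=0$.

On the line $\omega=0$, symmetry and uniqueness give $u=0$. Equation (8) then becomes $2a^2(\beta^2-g^2)=(\beta^2+g^2)^2+\alpha^2\beta^2$. Thus $\beta^2>g^2$, which excludes the bright pattern. The other two patterns are separated by the curve $\beta^2=g(g+2m)$.

### B. Three components

Take $a_j=1$ and $\beta_j=\beta,0,-\beta$. At a threshold, the quartic

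$$\chi^4-\lambda\chi^3+(3-\beta^2)\chi^2+\lambda\beta^2\chi-\beta^2$$

factors as $(\chi-u)[(\chi-u)^2+\alpha^2](\chi-u')$. Put $\xi=u^2+\alpha^2$ and $\rho=uu'$. Comparing coefficients and eliminating $\lambda$, we find

$$2u^2+\xi+3\rho=3-\beta^2,\qquad \rho\xi=-\beta^2,\qquad u^2(\xi+2\rho+3\beta^2)=-\rho(\xi+\beta^2).$$

The first two relations give $2u^2\xi=(\xi+\beta^2)(3-\xi)$. The third then becomes linear in $\beta^2$, and

$$\beta^2=\frac{\xi^2(3-\xi)}{3(\xi-1)(\xi-2)},\qquad
\alpha^2=\frac{4\xi^3-15\xi^2+18\xi-9}{3(\xi-1)(\xi-2)} .\tag{14}$$

Both are positive exactly for $\xi_*<\xi<3$, where $\xi_*\approx2.14$ is the real zero of the cubic in the second numerator.

This is the boundary of the eye-shaped region of Ref. [9] in closed form. Its tips lie at $|\beta|\approx2.91$. The two thresholds coincide by the symmetry $u\to-u$. For $\beta\ne0$, there are two solitons inside the region and none outside.

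## V. HIGHER-ORDER SOLUTIONS

### A. Regularity at any order

Consider Eq. (5) with all $\operatorname{Im}\lambda_l>0$. The $\lambda_l$ may coincide, provided that eigenfunctions sharing a value are linearly independent. For each distinct value $\lambda$, let $W_\lambda$ be their span.

Let $V_\lambda$ be the $N$-dimensional space of solutions of (3) that contain no term $\Phi(\chi_+)$. It is spanned by the constant vectors and the exponentials with $\operatorname{Im}\chi<0$, with polynomial factors at multiple roots. Call $\lambda$ *defective* if

$$W_\lambda\not\subset V_\lambda\quad\text{and}\quad\Phi(\chi_+)\notin W_\lambda .$$

**Theorem 3.** *Let $Q$ be the number of defective values. At every time $t$, $\det G$ has exactly $Q$ real zeros in $x$, each counted with weight $\dim\ker G$. The solution (5) is therefore nonsingular if and only if $Q=0$.*

In particular, singular constituents with distinct $\lambda_l$ never cancel each other's singularities, and nonsingular ones never create any. For such superpositions, the existence diagram of order $M$ is the Cartesian product of $M$ copies of the diagram in Theorem 1.

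### B. Degenerate solutions

**Theorem 4.** *Let all $M$ spectral parameters equal $\lambda$, and let $W_\lambda\subset V_\lambda$.*

1. *Up to constant phases of the components, the solution equals one of order $N-M$ with spectral parameter $\lambda^*$.*
2. *If $n=1$, it is a single dark–bright soliton or the plane wave.*

Thus the degenerate solution of order $N$ is the plane wave. For $N=3$, the degenerate second-order solution is a first-order one, in general built from three exponentials.

Reference [9] describes degenerate solutions on backgrounds with $n=1$ as two well-separated solitons. By part 2, this cannot happen at exact coincidence, but it does happen near it. For $\chi_l=-i\alpha_l$ and orthogonal bright components,

$$\det G\propto1+X_1+X_2+\left(\frac{\alpha_1-\alpha_2}{\alpha_1+\alpha_2}\right)^2X_1X_2,\qquad X_l=e^{2\alpha_lx}.$$

The second soliton lies at a distance of about $\alpha_1^{-1}\ln(2\alpha_1/|\alpha_1-\alpha_2|)$ from the first. It escapes to infinity as $\alpha_2\to\alpha_1$.

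## VI. CONCLUSIONS

The existence of fundamental dark solitons and breathers in the defocusing Manakov system is governed by $N-1$ arches, all determined by the plain dark solitons of the background. Counting arches replaces the solution of an algebraic equation of degree $2N$. On the line $\omega=0$, the solitons of small inverse width are equal in number to the baseband unstable modes. Superpositions with distinct spectral parameters are regular exactly when their constituents are, and degeneracy obeys the duality $M\leftrightarrow N-M$.

These statements concern the Darboux family (5). Confluent limits involving derivatives in $\lambda$, and the stability of the solutions, are not treated.

## APPENDIX A: ROOTS OF THE CHARACTERISTIC EQUATION

Equation (4) gives

$$\operatorname{Im}f(\chi)=[1-s(\chi)]\operatorname{Im}\chi .\tag{A1}$$

**Non-real $\lambda$.** No root is real, so the number of roots in each half-plane is constant for $\operatorname{Im}\lambda>0$. As $\lambda\to i\infty$, the roots are approximately $\lambda$ and $-\beta_j+a_j^2/\lambda$. Hence one root lies above the real axis and $n$ lie below. For $\operatorname{Im}\lambda<0$ the two numbers are exchanged.

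**Real $\lambda$.** On each $I_r$, the function $f$ runs from $+\infty$ to $-\infty$. This gives at least $n-1$ real roots, so there is at most one non-real pair. By (A1), such a pair is $u\pm ih(u)$ with $u\in U$. When it is present, each $I_r$ contains exactly one root $w_r$. This root is simple, so

$$f'(w_r)<0 .\tag{A2}$$

For non-real $\chi$ we have $\operatorname{Re}(\chi+\beta_j)^{-2}<|\chi+\beta_j|^{-2}$. Since $s=1$ at the pair,

$$\operatorname{Re}f'\big(u\pm ih(u)\big)>0 .\tag{A3}$$

**Monotonicity of $L$.** The following argument is known from the theory of free convolution [13]. Let $\chi,\chi'$ lie on the curve $u+ih(u)$, $u\in\mathbb R$, where $s\le1$. We have

$$f(\chi)-f(\chi')=(\chi-\chi')\Big[1-\sum_j\frac{a_j^2}{(\chi+\beta_j)(\chi'+\beta_j)}\Big].$$

By the Cauchy–Schwarz inequality, the bracket can vanish only if $\chi'=\chi^*$. On this curve that implies $\chi'=\chi$. Thus $L$ is injective. It is continuous and $L(u)\sim u$ at infinity, so it is strictly increasing on $\mathbb R$.

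## APPENDIX B: PROOFS OF THEOREMS 1 AND 2

### 1. Theorem 1

**The arches are graphs.** For $u\in U$, the function $f$ crosses the level $L(u)$ exactly once on $I_r$. It lies above that level to the left of $w_r(u)$ and below it to the right. Since $L$ increases, $w_r$ decreases on the whole of $U$. Therefore $w_r(u)-u$ is continuous and strictly decreasing, and each vertical line meets $C_r$ at most once.

**The roots depend continuously on $\kappa$.** Write $z=\tilde\chi$. Clearing denominators in (8) gives a monic polynomial of degree $2n$ in $z$. For non-real $\kappa$, it does not vanish at $z=-\beta_j$ or $z=\kappa-\beta_j$, so no spurious roots arise. For large $|\kappa|$, its roots lie near these $2n$ distinct points. Its discriminant is thus a nonzero polynomial in $\kappa$, and multiple roots occur for only finitely many $\kappa$.

**There are no admissible roots for large $\alpha$.** If $\operatorname{Im}z<0$, then $\operatorname{Im}\lambda>0$, and (A1) gives $s(\chi)>1$. Hence $\alpha<|\operatorname{Im}\chi|<\sqrt A$. So $\nu=0$ for $\alpha\ge\sqrt A$.

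**Real roots occur exactly on the arches.** If $z$ is real, so is $\lambda=f(z)$. The root $\chi=z-\kappa$ has imaginary part $-\alpha$. By Appendix A, $\chi=u-ih(u)$ and $z=w_r(u)$ for some $u$ and $r$, that is, $\kappa\in C_r$. Conversely, each arch through $\kappa$ supplies one real root. Different arches supply different roots, because these lie in different intervals $I_r$.

**Every crossing has the same direction.** At such a root, put $P=f'(\chi)$ and $p=-f'(z)$. By (A2) and (A3), $p>0$ and $\operatorname{Re}P>0$. Hence $P+p\ne0$, and $z$ is a simple root of $f(z)=f(z-\kappa)$. Differentiating at fixed $\omega$ gives

$$\frac{dz}{d\alpha}=\frac{iP}{P+p},\qquad
\operatorname{Im}\frac{dz}{d\alpha}=\frac{|P|^2+p\operatorname{Re}P}{|P+p|^2}>0 .$$

Now decrease $\alpha$ from $\sqrt A+1$ at fixed $\omega$. Exactly one root enters the open lower half-plane as $\alpha$ drops below each $H_r(\omega)$, and no root ever leaves. This proves (11).

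**The boundary.** As $z\to w_r(u)$ from below, choose $|c|^2=2|\operatorname{Im}z|$. In (7), the terms with $p=q=2$ tend to $1$ and the mixed terms tend to $0$, locally uniformly. Therefore

$$\psi^{(j)}\to\frac{\psi_0^{(j)}}{1+X}\left(1+\frac{\chi^*+\beta_j}{\chi+\beta_j}X\right),\qquad X=\frac{e^{2h(x+ut)}}{2h},$$

with $\chi=u-ih(u)$. This is the plain dark soliton. ∎

### 2. Theorem 2

We have $\alpha_r>0$ exactly when $w_r(u)=u$ for some $u\in U$.

If $s>1$ on $I_r$, the closure of $I_r$ lies in $U$. The function $w_r(u)-u$ is positive at its left end and negative at its right end, so it vanishes in between.

Suppose instead that $s(u_0)\le1$ for some $u_0\in I_r$. Then $L(u_0)=f(u_0)$. For $u\in U$ with $u<u_0$ we have $L(u)<f(u_0)$, and hence $w_r(u)>u_0>u$. For $u>u_0$ the inequalities are reversed. Thus $\alpha_r=0$.

Equations (12) are the real and imaginary parts of (8) for $\tilde\chi=u$ and $\kappa=i\alpha$. Their solution is unique because $C_r$ is a graph.

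Finally, $f'$ has $2n$ zeros and equals $1-s$ on the real axis. Two simple real zeros lie outside $[-\beta_1,-\beta_n]$. Since $s$ is strictly convex on $I_r$, this interval contains two zeros, with multiplicity, if $\min s\le1$, and none otherwise. The number of non-real pairs is therefore the number of intervals on which $s>1$. ∎

## APPENDIX C: PROOF OF THEOREM 3

Fix $t$, and let $b_l$ be the constant part of $S_l$ in the empty components. Write $G=G_0+B$, with $B_{kl}=i\,b_k^\dagger b_l/(\lambda_l-\lambda_k^*)$. For $v\in\mathbb C^M$,

$$v^\dagger Bv=\int_0^\infty\Big|\sum_lv_lb_le^{i\lambda_l\zeta}\Big|^2d\zeta\ \ge0 .$$

The entries of $G_0$ are sums of polynomials times $e^{i(\chi-\chi'^*)x}$. Here $\chi\ne\chi'^*$, because $\lambda_l\ne\lambda_k^*$. Thus $G_0$ is the primitive of $R^\dagger R$ with no constant term.

Different values of $\lambda$ have no root $\chi$ in common. By linear independence of exponentials,

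$$Rv\equiv0\ \text{ and }\ v^\dagger Bv=0\quad\Longrightarrow\quad v=0 .\tag{C1}$$

Put $y_\lambda(v)=\sum_{\lambda_l=\lambda}v_ly_l$. Let $\mathcal K_-$ consist of the vectors $v$ with $y_\lambda(v)\in V_\lambda$ for every $\lambda$. Let $\mathcal K_+$ consist of those for which every $y_\lambda(v)$ is a multiple of the corresponding $\Phi(\chi_+)$. A non-defective $\lambda$ contributes $\dim W_\lambda$ to the sum of their dimensions, and a defective one contributes $\dim W_\lambda-1$. Hence

$$\dim\mathcal K_-+\dim\mathcal K_+=M-Q .\tag{C2}$$

For $v\ne0$ we have

$$\begin{aligned}v^\dagger Gv&=\int_{-\infty}^x|Rv|^2dx+v^\dagger Bv>0&&\text{on }\mathcal K_-,\\ v^\dagger Gv&=-\int_x^\infty|Rv|^2dx<0&&\text{on }\mathcal K_+ .\end{aligned}\tag{C3}$$

Let $\mu_1(x)\ge\dots\ge\mu_M(x)$ be the eigenvalues of $G$. They are continuous, and they are nondecreasing because $G_x\ge0$.

**Each eigenvalue vanishes at most once.** Suppose $\mu_k(x_1)=\mu_k(x_2)=0$ with $x_1<x_2$. Then $G(x_1)\ge0$ on a subspace of dimension $k$, and $G(x_2)\le0$ on one of dimension $M-k+1$. These subspaces share a vector $v\ne0$, for which $\int_{x_1}^{x_2}|Rv|^2dx\le0$. Hence $Rv\equiv0$ and $v^\dagger Bv=v^\dagger Gv=0$, contradicting (C1).

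**Exactly $\dim\mathcal K_-$ eigenvalues are positive for all $x$.** By (C3), there are at least that many. Suppose there are $k$. Take a subsequential limit, as $x\to-\infty$, of the spans of their eigenvectors. By monotonicity, $G(x)\ge0$ for all $x$ on this $k$-dimensional subspace. Its vectors satisfy

$$\int_{-\infty}^0|Rv|^2dx\le v^\dagger G(0)v<\infty .$$

So $Rv$ contains no exponential with $\operatorname{Im}\chi>0$, and $v\in\mathcal K_-$. Thus $k\le\dim\mathcal K_-$.

**Exactly $\dim\mathcal K_+$ eigenvalues are negative for all $x$.** Again (C3) gives the lower bound. The same limit as $x\to+\infty$ gives a subspace on which $G(x)\le0$ for all $x$. For its vectors, $Rv$ is square integrable at $+\infty$, so it contains only exponentials with $\operatorname{Im}\chi>0$. Then

$$v^\dagger Gv=v^\dagger Bv-\int_x^\infty|Rv|^2dx\le0$$

for all $x$, which forces $v^\dagger Bv=0$. No $y_\lambda(v)$ has a constant part, so $v\in\mathcal K_+$.

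By (C2), exactly $Q$ eigenvalues remain, and each vanishes exactly once. The zeros of $\det G$ are isolated, so by (6) they are singularities of $\psi$. ∎

## APPENDIX D: PROOF OF THEOREM 4

Let $J=\operatorname{diag}(1,-1,\dots,-1)$ and $Y=(y_1,\dots,y_M)$. Equation (5) becomes

$$\psi^{(j)}=\psi_0^{(j)}-(\lambda-\lambda^*)\,\Pi_{j0},\qquad\Pi=Y(Y^\dagger JY)^{-1}Y^\dagger J,\tag{D1}$$

where the index $0$ refers to the $R$-component. The matrix $\Pi$ is the $J$-orthogonal projector onto $W_\lambda$.

**Part 1.** We use the standard passage to the complementary projector. If $y$ solves (3) at $\lambda$ and $y'$ solves it at $\lambda^*$, then $y'^\dagger Jy$ is constant. The $J$-orthogonal complement $W^\perp$ of $W_\lambda$ is thus a space of solutions at $\lambda^*$, of dimension $N+1-M$. The replacement $(\lambda,\Pi)\to(\lambda^*,I-\Pi)$ leaves (D1) unchanged.

For $y\in V_\lambda$, the constant $\Phi(\chi_+^*)^\dagger Jy$ tends to zero as $x\to-\infty$, so it vanishes. Hence $\Phi(\chi_+^*)\in W^\perp$. Split $I-\Pi=\Pi_0+\Pi_1$, where $\Pi_0$ is the $J$-orthogonal projector onto this vector.

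The Darboux step with $\Pi_0$ only multiplies $\psi_0^{(j)}$ by the phase $(\chi_++\beta_j)/(\chi_+^*+\beta_j)$. It acts on eigenfunctions at $\lambda^*$ as $I-\Pi_0$, and so maps $W^\perp$ onto the range of $\Pi_1$. The remaining term is therefore a transformation of order $N-M$ of the rephased background.

**Part 2.** For $n=1$, the space $V_\lambda$ is spanned by one exponential $\Phi(\chi)$ and the constant vectors. Choose a basis of $W_\lambda$ consisting of constant vectors and at most one vector $\Phi(\chi)+b$, with $b$ constant and orthogonal to them. Then $G$ is block diagonal. The constant vectors have $R=0$, so they drop out of (5). What remains is the first-order solution generated by $\Phi(\chi)+b$, or the background itself. ∎
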